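\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{cite}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}

\begin{document}

\title{\bf The thick regular near polygons with $c_2>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ denote a regular near $2D$-gon with $a_1>0$ and $D\geq 4$.
We show that if $c_2>1$, then $\Gamma$ is a Hamming graph or a dual polar graph.
This completes a classification begun by Brouwer and Wilbrink in 1983, in which the case $c_2=2$, $c_3>3$ had remained open.
We also show that for $D$ larger than an absolute constant, the same conclusion follows from the weaker hypothesis $c_{\lceil D/2\rceil}>1$.
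In particular, all of these graphs are $Q$-polynomial, as predicted for large $D$ by a conjecture of Bannai and Ito.

\medskip
\noindent
{\bf Keywords}. Distance-regular graph; near polygon; dual polar graph; weak-geodetically closed subgraph; nucleus.
\hfil\break
\noindent {\bf 2020 Mathematics Subject Classification}.
Primary: 05E30. Secondary: 51E12, 05B05.
\end{abstract}

\section{Introduction}

The topic of this paper is the classification of the regular near polygons. These distance-regular graphs go back to Shult and Yanushka \cite{SY};
for surveys see \cite[Chapter~6]{BCN} and \cite{DKT}.
\medskip

\noindent We start with some motivation; the definitions are given in Sections 2--4.
In \cite{nuc} Terwilliger attaches to each vertex $x$ of a $Q$-polynomial distance-regular graph a module for the subconstituent algebra, called the nucleus.
For a nonbipartite dual polar graph, he finds that the nucleus has a basis indexed by the weak-geodetically closed subgraphs through $x$,
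and that these subgraphs form a projective geometry.
The subgraphs in question exist for a reason that does not involve the $Q$-polynomial property.
They are present in every regular near $2D$-gon that is thick ($a_1>0$) and has $c_2>1$ \cite{BW, weng98}.
Thus one may ask whether the projective geometry, and the $Q$-polynomial property itself, are forced by these combinatorial hypotheses.
\medskip

\noindent The question is part of a larger one. Bannai and Ito conjectured that a primitive distance-regular graph of sufficiently large diameter is $Q$-polynomial \cite[p.~312]{BI}.
De Bruyn and Vanhove \cite{DV} showed that a $Q$-polynomial thick regular near $2D$-gon with $D\geq 4$ is a Hamming graph or a dual polar graph;
see \cite{TW} for a related characterization. So for large $D$, no other thick regular near $2D$-gons are expected.
\medskip

\noindent Let $\Gamma$ denote a thick regular near $2D$-gon with $D \geq 4$. We recall what is known without a $Q$-polynomial assumption.
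By the work of Brouwer and Wilbrink \cite{BW} and De Bruyn \cite{DB}, together with \cite{BC, cam}, the graph
$\Gamma$ is a Hamming graph or a dual polar graph provided that $c_2\geq 3$ or $(c_2,c_3)=(2,3)$.
This leaves the case $c_2=2$, $c_3>3$ and the case $c_2=1$.
Concerning the latter, Hiraki \cite{hir} constructed weak-geodetically closed subgraphs under the assumption $c_{\lceil D/2\rceil}>1$,
and Hiraki and Koolen \cite{HK} bounded the valency. As far as we know, both cases have been open, even for large $D$.
\medskip

\noindent We show that $\Gamma$ is a Hamming graph or a dual polar graph under either of the following hypotheses:
\begin{enumerate}
\item[\rm (i)] $c_2>1$;
\item[\rm (ii)] $c_{\lceil D/2\rceil}>1$ and $D\geq D_0$, where $D_0$ is an absolute constant.
\end{enumerate}
The bound $D\geq 4$ is best possible for (i), since the coset graph of the extended ternary Golay code is a thick regular near hexagon with $c_2=2$ and $c_3=12$.
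Some restriction on $c_2$ or $D$ is needed as well, in view of the generalized octagons and the Hall--Janko near octagon.
We do not settle the case $c_{\lceil D/2\rceil}=1$.
\medskip

\noindent Here is the idea for (i). It suffices to exclude $D=4$, $c_2=2$, $c_3>3$. Consider the weak-geodetically closed subgraphs of diameter three, called hexes.
Following the approach of Brouwer and Wilbrink, we count the vertices at distance two from a hex. For $c_2=2$ this count gives no contradiction, but it shows that there are not many hexes.
We then show that the characteristic vector of a hex has a nonzero component in all but one of the eigenspaces of $\Gamma$.
So the incidence matrix of vertices and hexes has large rank, and there must be many hexes. The two estimates conflict.
For (ii), we show that the weak-geodetically closed subgraphs force the $c_i$ either to grow faster than a Krein condition allows, or to satisfy a recurrence that violates an integrality condition.
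\medskip

\noindent The sections are arranged as follows. Section 2 fixes notation.
Section 3 concerns regular near polygons, and Section 4 their weak-geodetically closed subgraphs.
Sections 5, 6 treat the near octagons with $c_2=2$, and Section 7 gives the classification for $c_2>1$.
Section 8 treats the case $c_2=1$. Section 9 lists some open problems.
\medskip

\noindent Our main results are Theorems \ref{thm:oct}, \ref{thm:main}, \ref{thm:large}.

\section{Preliminaries}

Let $\Gamma$ denote a distance-regular graph with vertex set $X$, distance function $\partial$, and diameter $D$.
We use the notation $c_i, a_i, b_i, k_i, A_i, \Gamma_i(x)$ of \cite[Section~4]{nuc}; in particular $c_0=0$ and $1=c_1\leq c_2\leq \cdots \leq c_D$.
Let $M$ denote the Bose-Mesner algebra, and write $A=A_1$. For $Y\subseteq X$ let $\widehat Y$ denote the characteristic vector of $Y$.
\medskip

\noindent We will use the following facts from \cite[Section~4.1]{BCN}. Suppose that the real numbers $\theta$ and $u_0=1,u_1,\ldots,u_D$ satisfy
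$c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i$ for $0\leq i\leq D$. Then $\theta$ is an eigenvalue of $\Gamma$, its primitive idempotent $E$ is a positive multiple of $\sum_i u_iA_i$, and
\begin{align} \label{eq:mult}
{\rm rank}\,E=\frac{\vert X\vert}{\sum_{i=0}^D k_iu_i^2}.
\end{align}

\noindent We also need two standard facts about designs.

\begin{lemma} \label{lem:linear}
Consider a finite set of points and a set of at least two blocks, each consisting of $\kappa\geq 2$ points. Assume that any two distinct points lie in a unique block.
Then each point lies in at least $\kappa$ blocks.
\end{lemma}
\begin{proof} All points lie in the same number of blocks. A point outside a given block is joined to the $\kappa$ points of that block by distinct blocks.
\end{proof}

\begin{lemma} \label{lem:gap}
Consider a $2$-design with $v$ points and block size $\kappa\geq 2$, and write $\mu=\kappa^2/v$.
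Let $f<g$, and assume that no two blocks have an intersection of size strictly between $f$ and $g$, where we allow the two blocks to be equal. Then
$(g-\mu)(\mu-f)\leq \mu$.
\end{lemma}
\begin{proof} Let $Z$ denote the size of the intersection of a fixed block with a uniformly random block. The mean of $Z$ is $\mu$. The mean of $Z(Z-1)$ is
$\kappa^2(\kappa-1)^2/(v(v-1))\leq \mu^2$, so the variance of $Z$ is at most $\mu$. Now take the mean of the inequality $(Z-f)(Z-g)\geq 0$.
\end{proof}

\section{Regular near polygons}

In this section we define the graphs of interest and derive an inequality for their intersection numbers.

\begin{definition} \rm (See \cite[Section~6.4]{BCN}.) Write $s=a_1+1$. The graph $\Gamma$ is a {\it regular near $2D$-gon} whenever it has no induced $K_{1,1,2}$ and
$a_i=(s-1)c_i$ for $1\leq i\leq D$. It is called {\it thick} whenever $s\geq 2$.
\end{definition}

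\noindent From here on, $\Gamma$ is a thick regular near $2D$-gon with $D\geq 2$. The maximal cliques of $\Gamma$ are called {\it lines}.
Each edge lies in a unique line, each line has $s+1$ vertices, and each vertex is on $c_D$ lines. We have $b_i=s(c_D-c_i)$ for $0\leq i\leq D$.
Given a vertex $y$ and a line, there is a unique vertex of the line nearest to $y$.
If $\partial(y,z)=i$, then exactly $c_i$ lines through $z$ meet $\Gamma_{i-1}(y)$; on each of the other lines through $z$, all vertices but $z$ are in $\Gamma_{i+1}(y)$.
\medskip

\noindent Define $h=\max\lbrace i \mid c_i=1\rbrace$. By the previous comment, a path of length at most $h+1$ is a geodesic provided that any two consecutive edges lie in distinct lines.
\medskip

\noindent For $0\leq i<m\leq D$ define
\begin{align} \label{eq:w}
w_i(m)=s^i\prod_{j=1}^i \frac{c_m-c_j}{c_j}, \qquad \qquad v_m=(s+1)\sum_{i=0}^{m-1} w_i(m).
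\end{align}
Using $k_ic_i=k_{i-1}b_{i-1}$ one checks the polynomial identity
\begin{align} \label{eq:gen}
\sum_{i=0}^D k_i\lambda^i=(1+s\lambda)\sum_{i=0}^{D-1} w_i(D)\lambda^i.
\end{align}
In particular $\vert X\vert=v_D$.
\medskip

\noindent The numbers $\theta=-c_D$ and $u_i=(-s)^{-i}$ satisfy the recurrence in Section 2. Let $F$ denote the corresponding primitive idempotent.
Since $u_i+su_{i+1}=0$, we have
\begin{align} \label{eq:Fl}
F\,\widehat \ell=0 \qquad \qquad \hbox{for every line $\ell$.}
\end{align}

\begin{lemma} \label{lem:krein} {\rm (See \cite{BW}.)} Assume that $D$ is even. Then $c_D-c_{D-1}\leq s^2c_{D-1}$.
\end{lemma}
\begin{proof} The entrywise product $F\circ F\circ F$ is positive semidefinite, so the sum of its entries is nonnegative. By \eqref{eq:gen} with $\lambda=-s^{-3}$,
\begin{align*}
\sum_{i=0}^{D-1} (-1)^i s^{-3i}w_i(D)\geq 0.
\end{align*}
In absolute value, the ratio of term $i$ to term $i-1$ is $(c_D-c_i)/(s^2c_i)$. If the lemma fails, then all these ratios exceed $1$. The number of terms is even, so the sum is then negative.
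\end{proof}

\section{Flats}

Our next topic is the family of subgraphs mentioned in the Introduction. The material in this section is essentially known; see \cite{BW, hir, weng97, weng98}.
We quote one existence result and prove the rest.
\medskip

\noindent A nonempty subset $\Omega\subseteq X$ is {\it weak-geodetically closed} whenever it contains every $w\in X$ such that
$\partial(y,w)+\partial(w,z)\leq \partial(y,z)+1$ for some $y,z\in \Omega$. We identify $\Omega$ with its induced subgraph.
Such a subgraph is connected and isometric, and it contains each line that it meets in two vertices.
A nonempty intersection of such subgraphs is again weak-geodetically closed.

\begin{definition} \rm An {\it $m$-flat} is a weak-geodetically closed subgraph that is regular and has diameter $m$.
\end{definition}

\noindent If $y,z$ lie in an $m$-flat and $\partial(y,z)=i$, then the flat contains the $c_i+a_i$ neighbors of $z$ within distance $i$ of $y$.
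Taking $i=m$ we see that the flat has valency $sc_m$. So an $m$-flat is a regular near $2m$-gon with the same $s$ and $c_1,\ldots,c_m$ as $\Gamma$. It has $v_m$ vertices.

\begin{lemma} \label{lem:gate} Let $\Omega$ be weak-geodetically closed. Let $y\in X\setminus\Omega$ be adjacent to $w\in\Omega$. Then $\partial(y,z)=1+\partial(w,z)$ for all $z\in \Omega$.
In particular, $w$ is the only neighbor of $y$ in $\Omega$.
\end{lemma}
\begin{proof} Otherwise $\partial(w,y)+\partial(y,z)\leq \partial(w,z)+1$, forcing $y\in \Omega$.
\end{proof}

\begin{lemma} \label{lem:span} Let $\Omega$ denote an $m$-flat, and let $\Sigma$ be weak-geodetically closed. If $\Omega\cap\Sigma$ contains two vertices at distance $m$, then $\Omega\subseteq\Sigma$.
\end{lemma}
\begin{proof} Let $y,z\in\Omega\cap\Sigma$ with $\partial(y,z)=m$. Then $\Sigma$ contains all the neighbors of $y$ and of $z$ in $\Omega$.
Let $w\in \Omega$ be adjacent to $y$. Either $z$ or some neighbor of $z$ in $\Omega$ is at distance $m$ from $w$. So $w$, like $y$, belongs to a pair of vertices in $\Omega\cap\Sigma$ at distance $m$.
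The result follows since $\Omega$ is connected.
\end{proof}

\noindent By Lemma \ref{lem:span}, vertices $y,z$ at distance $m$ lie in at most one $m$-flat. When this flat exists we denote it by $\Delta(y,z)$.

\begin{proposition} \label{prop:hir} {\rm (See \cite[Theorem~1.1]{hir}, \cite[Proposition~11.3]{DKT}, and \cite{BW} for $h=1$.)}
Assume that $h+1\leq m\leq D-h$ and $c_{m-1}<c_m$. Then any two vertices at distance $m$ lie in an $m$-flat.
\end{proposition}

\begin{lemma} \label{lem:strict} Assume that $h+1\leq m<D$, and that any two vertices at distance $m$ lie in an $m$-flat. Then $c_m<c_{m+1}$.
\end{lemma}
\begin{proof} Suppose that $c_m=c_{m+1}$. Pick an $m$-flat $\Omega$, adjacent vertices $w\in\Omega$ and $y\notin\Omega$, and $x\in\Omega\cap\Gamma_m(w)$.
Then $\partial(x,y)=m+1$. Since $c_{m+1}\geq 2$, the vertex $y$ has a neighbor $w'\not=w$ in $\Gamma_m(x)$. Write $\Omega'=\Delta(x,w')$ and
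\begin{align*}
Z=\Omega\cap\Omega'\cap\Gamma_m(w)\cap\Gamma_m(w').
\end{align*}
Note that $x\in Z$. Let $z\in Z$, so that $\partial(z,y)=m+1$. The sets $\Gamma_1(z)\cap\Gamma_{m-1}(w)$ and $\Gamma_1(z)\cap\Gamma_{m-1}(w')$ lie in $\Gamma_1(z)\cap\Gamma_m(y)$, and all three sets have the same size.
So each line of $\Omega$ through $z$ has a vertex at distance $m-1$ from both $w$ and $w'$. The other $s\geq 2$ vertices of this line are in $Z$.
If $\partial(x,z)<m$, then one of these lines leads away from $x$, and gives a vertex of $Z$ that is farther from $x$ than $z$ is.
Consequently $Z$ meets $\Gamma_m(x)$, and $\Omega=\Omega'$ by Lemma \ref{lem:span}. Now $y$ has two neighbors in $\Omega$, contradicting Lemma \ref{lem:gate}.
\end{proof}

\noindent Define $D'=D$ if $h=1$, and $D'=D-h$ if $h\geq 2$. Note that $\Gamma$ itself is a $D$-flat.
By Proposition \ref{prop:hir}, Lemma \ref{lem:strict} and induction, the following hold for $h+1\leq m\leq D'$:
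any two vertices at distance $m$ lie in an $m$-flat, and $c_{m-1}<c_m$.

\begin{lemma} \label{lem:join} Let $h+1\leq m\leq D'$.
\begin{enumerate}
\item[\rm (i)] A weak-geodetically closed subgraph of diameter $m$ is an $m$-flat.
\item[\rm (ii)] Assume that $m<D'$. Let $\Omega$ denote an $m$-flat, and let $y\notin\Omega$ have a neighbor in $\Omega$. Then the smallest weak-geodetically closed subgraph containing $\Omega$ and $y$ is an $(m+1)$-flat.
\item[\rm (iii)] Assume that $m<D'$. Let $\Omega,\Omega'$ denote distinct $m$-flats that share two vertices at distance $m-1$.
Then the smallest weak-geodetically closed subgraph containing $\Omega$ and $\Omega'$ is an $(m+1)$-flat.
\end{enumerate}
\end{lemma}
\begin{proof} (i) The subgraph contains an $m$-flat by Lemma \ref{lem:span}. If the containment were proper, then the diameter would exceed $m$ by connectedness and Lemma \ref{lem:gate}. \\
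(ii) Let $w$ denote the neighbor of $y$ in $\Omega$, and pick $z\in\Omega\cap\Gamma_m(w)$. By Lemmas \ref{lem:gate}, \ref{lem:span} the subgraph in question is $\Delta(y,z)$. \\
(iii) Let $z,w$ denote the two vertices, and pick a neighbor $y$ of $w$ in $\Omega'\cap\Gamma_m(z)$. Then $\Omega'=\Delta(z,y)$, so $y\notin\Omega$. Apply (ii) and Lemma \ref{lem:span}.
\end{proof}

\begin{lemma} \label{lem:count} Let $h+2\leq m\leq D'$ and $0\leq a\leq m-1$. In an $m$-flat, the number of $(m-1)$-flats that contain two given vertices at distance $a$ is
\begin{align*}
N_a(m)=\prod_{j=a}^{m-2}\frac{c_m-c_j}{c_{m-1}-c_j}.
\end{align*}
\end{lemma}
\begin{proof} Fix a geodesic between the two vertices, and extend it at one end to a geodesic of length $m-1$. In the $m$-flat there are $\prod_{j=a}^{m-2}s(c_m-c_j)$ extensions.
Each lies in a unique $(m-1)$-flat, and each $(m-1)$-flat being counted contains $\prod_{j=a}^{m-2}s(c_{m-1}-c_j)$ of them.
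\end{proof}

\noindent Define
\begin{align*}
\delta_i=c_i-c_{i-1} \quad (h+1\leq i\leq D'), \qquad \qquad \rho_i=\delta_{i+1}/\delta_i \quad (h+1\leq i\leq D'-1).
\end{align*}

\begin{lemma} \label{lem:rho} {\rm (Compare \cite{weng97}.)} The $\rho_i$ are positive integers, and they form a nondecreasing sequence.
\end{lemma}
\begin{proof} We have $1+\rho_i=N_{i-1}(i+1)$, so $\rho_i$ is an integer. For $i+2\leq D'$, fix an $(i+2)$-flat and two of its vertices at distance $i-1$.
Inside this flat, view the $i$-flats through the two vertices as points, and the $(i+1)$-flats through them as blocks.
By Lemma \ref{lem:join}(iii), two distinct points lie in a unique block. A block has $1+\rho_i$ points, and a point lies in $1+\rho_{i+1}\geq 2$ blocks. Apply Lemma \ref{lem:linear}.
\end{proof}

\section{Near octagons with $c_2=2$, I}

In this section and the next, we assume that $D=4$, $c_2=2$, $c_3\geq 4$. Our aim is to reach a contradiction. Abbreviate
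\begin{align*}
c=c_3, \qquad n=c_4, \qquad e=n-c, \qquad r=\rho_3.
\end{align*}
We have $\rho_2=c-2$. By Lemmas \ref{lem:krein}, \ref{lem:rho},
\begin{align} \label{eq:e}
e=(c-2)r, \qquad \qquad r\geq c-2, \qquad \qquad e\leq s^2c.
\end{align}
By \eqref{eq:w},
\begin{align}
\frac{v_3}{s+1}&=1+s(c-1)+\frac{s^2(c-1)(c-2)}{2}, \label{eq:v3}\\
\frac{v_4}{s+1}&=1+s(n-1)+\frac{s^2(n-1)(n-2)}{2}+\frac{s^3e(n-1)(n-2)}{2c}. \label{eq:v4}
\end{align}

\noindent A $2$-flat is called a {\it quad} and a $3$-flat is called a {\it hex}. A quad is an $(s+1)\times(s+1)$ grid.
The quads through a vertex correspond to the pairs of lines through that vertex. Each quad lies in $r+1$ hexes.
\medskip

\noindent Fix a hex $H$, and let $H_i$ denote the set of vertices at distance $i$ from $H$. By Lemma \ref{lem:gate},
\begin{align} \label{eq:H1}
\vert H_1\vert=v_3se.
\end{align}
We now examine $H_2$, along the lines of \cite{BW}. For $y\in H_2$ define $\pi(y)=H\cap\Gamma_2(y)$.
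\medskip

\noindent Call a quad $P$ {\it tangent} whenever $\vert P\cap H\vert=1$. Each vertex of $H$ lies in $\binom{e}{2}$ tangent quads.
For a tangent quad $P$, let $j(P)$ denote the number of hexes that contain $P$ and meet $H$ in a quad.
Two such hexes meet only in $P$, so
\begin{align} \label{eq:jc}
2j(P)\leq c.
\end{align}

\begin{lemma} \label{lem:pi} Let $z\in H$ and $y\in\Gamma_2(z)$, and write $P=\Delta(y,z)$. Then $y\in H_2$ if and only if $P$ is tangent. In this case:
\begin{enumerate}
\item[\rm (i)] $\vert\pi(y)\vert=1+sj(P)$;
\item[\rm (ii)] $j(P)\leq 1$ or $j(P)\geq s+1$;
\item[\rm (iii)] if $j(P)\geq 1$ then $c\geq 2s+2$.
\end{enumerate}
\end{lemma}
\begin{proof} If $P$ is not tangent, then $P\cap H$ contains a line, and $y$ is within distance one of that line.
Conversely, suppose that $y\in H\cup H_1$. Then $P\cap H$ contains $y$ or, by Lemma \ref{lem:gate}, the neighbor of $y$ in $H$. So $P$ is not tangent.
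\medskip

\noindent Now assume that $y\in H_2$. A line has a unique vertex nearest to $y$, so no two vertices of $\pi(y)$ are adjacent.
No two of them are at distance three, since $H$ is weak-geodetically closed and $y\notin H$. So any distinct $z',z''\in\pi(y)$ are at distance two, and lie in a unique quad $Q\subseteq H$.
A common neighbor $u$ of $z',z''$ has $\partial(y,u)=3$. The hex $\Delta(y,u)$ contains $z',z''$ and hence $Q$.
\medskip

\noindent On the other hand, let $Q\subseteq H$ denote any quad that lies in a hex through $y$. Each vertex of $Q$ is at distance two or three from $y$.
So each line of $Q$ has exactly one vertex in $\pi(y)$, and $\vert Q\cap\pi(y)\vert=s+1$. Call these sets $Q\cap\pi(y)$ blocks.
We have shown that any two distinct vertices of $\pi(y)$ lie in a unique block. A hex through $y$ and $z$ contains $P$, and it is determined by $P$ together with any further line of the hex through $z$.
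So $z$ lies in exactly $j(P)$ blocks. This gives (i), and (ii) follows from Lemma \ref{lem:linear}.
\medskip

\noindent For (iii), take a block $Q\cap\pi(y)$. Each of its $s+1$ vertices has two common neighbors with $y$.
By Lemma \ref{lem:gate}, neighbors that arise from different vertices of the block are distinct and nonadjacent. The two that arise from the same vertex are nonadjacent, since there is no induced $K_{1,1,2}$.
So the hex containing $y$ and $Q$ has at least $2s+2$ lines through $y$.
\end{proof}

\noindent Let $\xi$ denote the mean of $sj(P)$, and let $\eta$ denote the mean of $1/(1+sj(P))$, both taken over all the tangent quads $P$.

\begin{lemma} \label{lem:xi} We have
\begin{align*}
\xi=\frac{sc(c-1)(c-3)}{2(e-1)}, \qquad \qquad \vert H_2\vert=v_3s^2\binom{e}{2}\eta.
\end{align*}
Moreover $c\geq 2s+2$ and $\xi>2s-\frac{1}{2s}$.
\end{lemma}
\begin{proof} Fix $z\in H$. There are $\binom{c}{2}$ quads of $H$ through $z$. Each lies in $r$ hexes other than $H$, and each of these hexes has $\binom{c-2}{2}$ tangent quads through $z$.
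So $\binom{e}{2}\xi=s\binom{c}{2}r\binom{c-2}{2}$, and the formula for $\xi$ follows from $e=(c-2)r$.
\medskip

\noindent The number $\vert H_2\vert$ is the sum of $1/\vert\pi(y)\vert$ over the pairs $(y,z)$ with $y\in H_2$ and $z\in\pi(y)$.
By Lemma \ref{lem:pi}, each tangent quad $P$ accounts for $s^2$ such pairs, with $\vert \pi(y)\vert=1+sj(P)$. This gives $\vert H_2\vert$.
\medskip

\noindent Since $c\geq 4$ we have $\xi>0$, so $c\geq 2s+2$ by Lemma \ref{lem:pi}(iii). By this and \eqref{eq:e}, we get $\xi>(c-1)(c-3)/(2s)\geq (4s^2-1)/(2s)$.
\end{proof}

\begin{lemma} \label{lem:s3} We have $s\geq 3$.
\end{lemma}
\begin{proof} Suppose that $s=2$. Then $c\geq 6$, and by \eqref{eq:e} the pair $(c,n)$ is one of $(6,22)$, $(6,26)$, $(6,30)$, $(7,32)$.
In the last two cases we have $N_1(4)=203/5$ and $N_0(4)=992/7$, respectively.
In the first two cases, the total number $v_4N_0(4)/v_3$ of hexes is $5363\cdot 77/51$ and $9251\cdot 130/51$, respectively. None of these four numbers is an integer.
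\end{proof}

\begin{lemma} \label{lem:prod} We have $\xi\eta\leq 1$.
\end{lemma}
\begin{proof} Define
\begin{align*}
\omega=\frac{se(n-1)(n-2)}{c(c-1)(c-2)}.
\end{align*}
We first show that $v_4-v_3\leq\omega v_3$. By \eqref{eq:v3}, \eqref{eq:v4},
\begin{align*}
\frac{v_4-v_3}{s+1}&\leq se+\frac{1}{2}\,s^2(n-1)(n-2)+\frac{s^3e(n-1)(n-2)}{2c},\\
\frac{\omega v_3}{s+1}&=\omega+\frac{r}{c}\,s^2(n-1)(n-2)+\frac{s^3e(n-1)(n-2)}{2c}.
\end{align*}
We compare these term by term. We have $\omega\geq se$, since $n-1\geq c$ and $n-2=(c-2)(r+1)\geq (c-2)(c-1)$. Also $r\geq c-2\geq c/2$. So $v_4-v_3\leq \omega v_3$.
\medskip

\noindent Now $\vert H_1\vert+\vert H_2\vert\leq v_4-v_3$. By \eqref{eq:H1} and Lemma \ref{lem:xi} we get $s^2\binom{e}{2}\eta\leq\omega-se$. Writing $p=e-1$, this becomes
\begin{align*}
\xi\eta&\leq\frac{(c-3)\bigl((p+c)(p+c-1)-c(c-1)(c-2)\bigr)}{(c-2)p^2}\\
&=1-\frac{\bigl(p-(c-1)(c-3)\bigr)\bigl(p-c(c-3)\bigr)}{(c-2)p^2}.
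\end{align*}
If $r=c-2$ then $p=(c-1)(c-3)$. If $r\geq c-1$ then $p>c(c-3)$. Either way $\xi\eta\leq 1$.
\end{proof}

\begin{proposition} \label{prop:lower} We have $\xi>s^2+s-\frac{2}{3}$.
\end{proposition}
\begin{proof} Write $\alpha=s+1$ and $\beta=s^2+s+1$. By Lemma \ref{lem:pi}(ii), the number $Y=1+sj(P)$ satisfies $(Y-\alpha)(Y-\beta)\geq 0$ for each tangent quad $P$.
In other words $\alpha+\beta-Y\leq\alpha\beta/Y$. Taking means gives $(s+1)^2-\xi\leq\alpha\beta\eta$. By Lemma \ref{lem:prod},
\begin{align} \label{eq:chord}
\xi\bigl((s+1)^2-\xi\bigr)\leq\alpha\beta.
\end{align}
Since $s\geq 3$,
\begin{align*}
\Bigl(s+\frac{5}{3}\Bigr)\Bigl(s^2+s-\frac{2}{3}\Bigr)-\alpha\beta=\frac{2s^2}{3}-s-\frac{19}{9}>0.
\end{align*}
The two factors on the left have sum $(s+1)^2$. So by concavity, \eqref{eq:chord} fails for $s+\frac53\leq\xi\leq s^2+s-\frac23$.
By Lemma \ref{lem:xi} we have $\xi>2s-\frac{1}{2s}>s+\frac53$, and the result follows.
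\end{proof}

\section{Near octagons with $c_2=2$, II}

We keep the assumptions and notation of Section 5. Using the Bose-Mesner algebra, we will obtain an upper bound for $\xi$. Recall the primitive idempotent $F$ from Section 3.

\begin{proposition} \label{prop:EH} We have $E\widehat H\not=0$ for each primitive idempotent $E\not=F$.
\end{proposition}
\begin{proof} The sum of $\widehat\ell$ over the lines $\ell$ of $H$ is $c\widehat H$. So $F\widehat H=0$ by \eqref{eq:Fl}.
Suppose that a second of the five primitive idempotents vanishes on $\widehat H$. Then $M\widehat H$ has dimension at most three.
This space contains $\widehat H$, $\widehat X$, and $\widehat H_1=(A-scI)\widehat H$. These vectors are linearly independent since $H_2\not=\emptyset$, so they form a basis.
Therefore $A\widehat H_1$ is constant on $X\setminus(H\cup H_1)$.
\medskip

\noindent A vertex $y\in H_2$ has exactly $2\vert\pi(y)\vert$ neighbors in $H_1$. It follows that $X=H\cup H_1\cup H_2$, and that $j(P)$ has the same value $j$ for all tangent quads $P$. By Lemma \ref{lem:xi},
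\begin{align} \label{eq:j}
2j(e-1)=c(c-1)(c-3).
\end{align}
Since $c-2$ divides $e$, we get $2j\equiv 2 \pmod{c-2}$. We have $j>1$ because $sj=\xi>s$. By \eqref{eq:jc} we conclude that $2j=c$, and then $e=(c-2)^2$ by \eqref{eq:j}.
\medskip

\noindent By \eqref{eq:H1} and Lemma \ref{lem:xi}, the equation $\vert X\vert=\vert H\vert+\vert H_1\vert+\vert H_2\vert$ now says that
\begin{align*}
\Bigl(1+\frac{sc}{2}\Bigr)\bigl(v_4-(1+se)v_3\bigr)-s^2\binom{e}{2}v_3=0.
\end{align*}
Expand the left-hand side using \eqref{eq:v3}, \eqref{eq:v4} with $e=(c-2)^2$ and $n=c+e$. After the factor $s+1$ is removed, the coefficients of $1,s,s^2,s^4$ vanish, and what remains is
$s^3e^2(e-1)/(4c)$. This is nonzero, a contradiction.
\end{proof}

\noindent By Lemma \ref{lem:count}, the number of hexes through a vertex is
\begin{align} \label{eq:N}
N=N_0(4)=\frac{n(n-1)(n-2)}{c(c-1)(c-2)}.
\end{align}
The next result is an inequality of Fisher type.

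\begin{lemma} \label{lem:fisher} We have $N>s(s^2+1)c(c-1)/2$.
\end{lemma}
\begin{proof} Let $B$ denote the matrix whose columns are the characteristic vectors of the hexes. It has $v_4N/v_3$ columns.
By Lemma \ref{lem:count}, the matrix $BB^{\rm t}=\sum_{i=0}^3N_i(4)A_i$ is in $M$.
By Proposition \ref{prop:EH}, we have $EBB^{\rm t}E\not=0$ for each primitive idempotent $E\not=F$. So the rank of $B$ is at least $v_4-{\rm rank}\,F$. Consequently
\begin{align*}
N\geq(1-\varepsilon)v_3, \qquad \qquad \varepsilon=({\rm rank}\,F)/v_4.
\end{align*}
Since $c\geq 2s+2$, we have $k_3=s^3N(c-1)(c-2)/2>2s^5N$. So by \eqref{eq:mult} we get $\varepsilon<s^6/k_3<s/(2N)$.
As $N\geq n>s$, this gives $\varepsilon<1/2$, then $v_3<2N$, and then $\varepsilon v_3<s$. By \eqref{eq:v3},
\begin{align*}
N>v_3-(s+1)=\frac{s(s+1)(c-1)\bigl(s(c-2)+2\bigr)}{2}.
\end{align*}
Finally, $c\geq 2s+2$ implies $(s+1)\bigl(s(c-2)+2\bigr)\geq(s^2+1)c$.
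\end{proof}

\begin{proposition} \label{prop:upper} We have $\xi<s^2+2+s^{-2}$.
\end{proposition}
\begin{proof} Write $\nu=(e-1)/c$, so that $n-1=c(\nu+1)$. By \eqref{eq:e} we have $1\leq\nu\leq s^2$. The function $(\nu+1)^3/\nu$ is increasing on this interval.
By Lemma \ref{lem:xi}, $\nu=s(c-1)(c-3)/(2\xi)$. Using \eqref{eq:N} and $c(c-3)<(c-1)(c-2)$,
\begin{align*}
N<\frac{c^2(\nu+1)^3}{(c-1)(c-2)}\leq\frac{c^2\nu}{(c-1)(c-2)}\,\frac{(s^2+1)^3}{s^2}<\frac{c(c-1)(s^2+1)^3}{2s\xi}.
\end{align*}
Comparing this with Lemma \ref{lem:fisher}, we get $\xi<(s^2+1)^2/s^2$.
\end{proof}

\begin{theorem} \label{thm:oct} There is no thick regular near octagon with $c_2=2$ and $c_3>3$.
\end{theorem}
\begin{proof} By Propositions \ref{prop:lower}, \ref{prop:upper} we have $s<\frac{8}{3}+s^{-2}$. This contradicts Lemma \ref{lem:s3}.
\end{proof}

\section{The classification for $c_2>1$}

We now drop the assumptions of Sections 5, 6, and recall the cases that were settled earlier.

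\begin{proposition} \label{prop:old} {\rm (See \cite{BW, BC, DB}, \cite[Theorem~9.11]{DKT}.)}
Let $\Gamma$ denote a thick regular near $2D$-gon with $D\geq 4$. If $c_2\geq 3$ or $(c_2,c_3)=(2,3)$, then $\Gamma$ is a Hamming graph or a dual polar graph.
\end{proposition}

\begin{theorem} \label{thm:main} Let $\Gamma$ denote a thick regular near $2D$-gon with $D\geq 4$ and $c_2>1$. Then $\Gamma$ is a Hamming graph or a dual polar graph.
\end{theorem}
\begin{proof} We have $h=1$, so $c_3>c_2$ and $\Gamma$ has a $4$-flat. Applying Theorem \ref{thm:oct} to this flat, we find that $c_2\geq 3$ or $(c_2,c_3)=(2,3)$. Now use Proposition \ref{prop:old}.
\end{proof}

\noindent This answers the question about the nucleus from the Introduction.

\begin{corollary} Let $\Gamma$ be as in Theorem \ref{thm:main}, and let $x\in X$. Then $\Gamma$ is $Q$-polynomial with respect to the decreasing ordering of its eigenvalues.
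The corresponding nucleus with respect to $x$ has a basis consisting of the characteristic vectors of the connected components of the sets $\Gamma_i(x)$ $(0\leq i\leq D)$.
\end{corollary}
\begin{proof} For a dual polar graph see \cite[Theorem~11.5]{nuc}. For a Hamming graph, the $2^D$ given vectors have the same span as the characteristic vectors of the subcubes through $x$.
A subcube with $i$ free coordinates lies within distance $i$ of $x$, and its characteristic vector depends on $D-i$ coordinates. So this vector is in the nucleus by \cite[Theorem~7.5]{nuc}.
The nucleus has dimension $2^D$ by \cite[Example~8.4]{nuc}.
\end{proof}

\section{The case $c_2=1$}

In this section $\Gamma$ denotes a thick regular near $2D$-gon with\begin{align*}
h\geq 2, \qquad \qquad D\geq 2h+1.
\end{align*}
We will bound $D$. Abbreviate $t_i=c_i-1$, and write $R_i=t_i/t_{i-1}$ for $i\geq h+2$.
An $(h+1)$-flat is the collinearity graph of a generalized $2(h+1)$-gon of order $(s,t_{h+1})$.
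So $h\leq 5$ by the Feit--Higman theorem \cite{FH}; this was observed in \cite{hir}.
\medskip

\noindent Let $n$ denote the largest even integer with $n\leq D'$. Then $D\leq n+6$, so it suffices to bound $n$. We may assume that $n\geq 22$.
By Lemma \ref{lem:krein} applied to an $n$-flat,
\begin{align} \label{eq:top}
\delta_n\leq s^2c_{n-1}.
\end{align}

\begin{lemma} \label{lem:tele} Let $h\leq a\leq m-2$ and $m\leq n$. Then
\begin{align*}
N_a(m)\leq\frac{c_m-c_a}{\delta_{m-1}}\,\rho_{m-1}^{\,m-a-2}.
\end{align*}
If $\rho_{a+1}=\rho_{m-1}$, then $N_a(m)=(c_m-c_a)/\delta_{a+1}$.
\end{lemma}
\begin{proof} We have
\begin{align*}
N_a(m)=\frac{c_m-c_a}{\delta_{m-1}}\prod_{j=a}^{m-3}\frac{\delta_{j+2}+\cdots+\delta_m}{\delta_{j+1}+\cdots+\delta_{m-1}}.
\end{align*}
By Lemma \ref{lem:rho}, each factor in the product is at most $\rho_{m-1}$, with equality if $\rho_{a+1}=\rho_{m-1}$. In that case $\delta_{m-1}=\rho_{m-1}^{\,m-a-2}\delta_{a+1}$.
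\end{proof}

\begin{proposition} \label{prop:h3} If $h\geq 3$, then $n$ is bounded by an absolute constant.
\end{proposition}
\begin{proof} Let $21\leq m\leq n$, and write $\rho=\rho_{m-1}$ and $R=R_m$. Fix an $(m-1)$-flat $\Omega$ inside an $m$-flat.
In the $m$-flat, consider the paths $z,w,y$ such that $z\in\Omega$, $w\notin\Omega$, and $\partial(z,y)=2$. There are $v_{m-1}s^2\delta_mt_m$ of them, and $y\notin\Omega$ by Lemma \ref{lem:gate}.
\medskip

\noindent We claim that distinct paths have distinct ends $y$. Suppose that $z,w,y$ and $z',w',y$ are distinct. Then $w\not=w'$ by Lemma \ref{lem:gate}.
If $w,w'$ are adjacent consider the path $z,w,w',z'$, and otherwise consider $z,w,y,w',z'$. Consecutive edges lie in distinct lines and $h\geq 3$, so this path is a geodesic.
Thus $\partial(z,z')\geq 3$, which forces $y\in\Omega$. The claim is proven, and it gives
\begin{align} \label{eq:pack}
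s^2\delta_mt_m\leq v_m/v_{m-1}.
\end{align}
By \eqref{eq:w} we have $w_i(m)\leq N_1(m)w_i(m-1)$ for $i\leq m-2$, and $w_{m-1}(m)=w_{m-2}(m)s\delta_m/c_{m-1}$. So
\begin{align*}
v_m/v_{m-1}\leq N_1(m)(1+s\delta_m/c_{m-1})\leq sRN_1(m)=sR^hN_h(m).
\end{align*}
Combining this with \eqref{eq:pack} and Lemma \ref{lem:tele}, we get $s\delta_m^2\leq R^h\rho^{m-h-1}$.
\medskip

\noindent By Lemma \ref{lem:rho} we have $t_m\leq\delta_{h+1}+\rho t_{m-1}$ and $t_{m-1}\geq 15\delta_{h+1}$. So $R\leq\frac{16}{15}\rho$.
Since $(16/15)^5<\sqrt 2\leq\sqrt s$, we obtain $\sqrt s\,\delta_m^2\leq\rho^{m-1}$. In terms of $S_m=\log_s(\sqrt s\,\delta_m^2)$, this says that
\begin{align*}
S_m-S_{m-1}=2\log_s\rho_{m-1}\geq\frac{2S_m}{m-1} \qquad \qquad (21\leq m\leq n).
\end{align*}
So $S_m\geq\frac{m-1}{m-3}S_{m-1}$. As $S_{20}\geq 1/2$, we get $S_n\geq(n-1)(n-2)/684$ and $\log_s\rho_{n-1}\geq(n-2)/684$.
On the other hand $c_{n-1}\leq n\delta_{n-1}$, so $\rho_{n-1}\leq s^2n$ by \eqref{eq:top}. Therefore $(n-2)/684\leq 2+\log_2n$.
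\end{proof}

\noindent Next assume that $h=2$. For $3\leq i\leq n$ define $f_i=t_i/t_3$. In an $i$-flat, this is the number of $3$-flats containing two given vertices at distance two.

\begin{lemma} \label{lem:grow} Assume that $h=2$. Then $R_{i+1}\geq s$ and $\rho_i\leq 4s^2$ for $3\leq i\leq n-1$.
\end{lemma}
\begin{proof} Take an $i$-flat $\Omega$ inside an $(i+1)$-flat $\Omega'$, and a line $\ell\subseteq\Omega$. Take a second line $\ell'\subseteq\Omega'$ that meets $\Omega$ in a single vertex $z\in\ell$.
Let $w$ denote one of the $s$ vertices in $\ell\setminus\lbrace z\rbrace$.
The $3$-flats of $\Omega'$ that contain $\ell\cup\ell'$ partition the lines of $\Omega'$ through $w$, other than $\ell$, into classes of size $t_3$.
So there are $f_{i+1}$ such $3$-flats, and at least $f_i$ of them contain a line of $\Omega$ through $w$ other than $\ell$.
If a $3$-flat did this for two choices of $w$, then it would share with $\Omega$ two vertices at distance three. It would then lie in $\Omega$, although it contains $\ell'$. Therefore $f_{i+1}\geq sf_i$.
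\medskip

\noindent In particular $\delta_{n-1}\geq t_{n-1}/2\geq c_{n-1}/4$. Now use \eqref{eq:top} and Lemma \ref{lem:rho}.
\end{proof}

\begin{lemma} \label{lem:near} Assume that $h=2$. Then there exists $m\in\lbrace n-1,n\rbrace$ such that
\begin{align*}
\rho_{m-1}f_{m-1}-f_m\leq 24s^2+12.
\end{align*}
\end{lemma}
\begin{proof} Suppose that $R_m>\frac56R_{m-1}R_{m-2}$ for both values of $m$. Then $R_n>\frac{25}{36}s^3>s^2+\frac54$ by Lemma \ref{lem:grow}.
However, $t_{n-1}\geq s^{n-4}\geq 4s^2$, so \eqref{eq:top} gives $R_n\leq s^2+\frac54$.
Hence we can choose $m$ such that $R_m\leq\frac56R_{m-1}R_{m-2}$. For $\mu=f_{m-1}^2/f_m$ this means that $\mu-f_{m-3}\geq\mu/6$.
\medskip

\noindent Fix an $m$-flat and two of its vertices at distance two. Inside this flat, view the $3$-flats through the two vertices as points, and the $(m-1)$-flats through them as blocks.
By Lemma \ref{lem:join}(iii), two distinct points lie in exactly $N_4(m)$ blocks. So we have a $2$-design with $f_m$ points and block size $f_{m-1}$.
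By Lemma \ref{lem:join}(i), the number of points common to two blocks is zero or one of the $f_i$. So Lemma \ref{lem:gap} gives $(f_{m-2}-\mu)(\mu-f_{m-3})\leq\mu$, and hence $f_{m-2}-\mu\leq 6$. Now
\begin{align*}
\rho_{m-1}f_{m-1}-f_m=\frac{f_{m-2}f_m-f_{m-1}^2}{f_{m-1}-f_{m-2}}\leq\frac{6f_m}{f_{m-1}-f_{m-2}}\leq 6(\rho_{m-1}+2),
\end{align*}
and the result follows from Lemma \ref{lem:grow}.
\end{proof}

\begin{proposition} \label{prop:h2} If $h=2$, then $n$ is bounded by an absolute constant.
\end{proposition}
\begin{proof} Take $m$ from Lemma \ref{lem:near}, and write $\rho=\rho_{m-1}$ and $\gamma=\rho f_{m-1}-f_m$.
We have $\rho_3f_3-f_4=-1$, and $\rho_{i+1}f_{i+1}-f_{i+2}=\rho_{i+1}f_i-f_{i+1}$ for $3\leq i\leq m-2$. Therefore
\begin{align} \label{eq:gamma}
\gamma+1=\sum_{i=3}^{m-2}(\rho_{i+1}-\rho_i)f_i.
\end{align}
The coefficients $\rho_{i+1}-\rho_i$ are nonnegative integers.
\medskip

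\noindent Suppose that $\gamma=-1$. Then $\rho_3=\rho$, so $N_2(m)=f_m$ by Lemma \ref{lem:tele}, and $N_1(m)=f_m^2/f_{m-1}$.
This is not an integer, since $f_m=\rho f_{m-1}+1$ and $f_{m-1}>1$. So $\gamma\geq 0$, and then $\rho\geq 2$ by \eqref{eq:gamma}. It follows that the integer
\begin{align*}
g=\rho c_{m-1}-c_m=t_3\gamma+\rho-1
\end{align*}
is positive.
\medskip

\noindent We have $\gamma+1\leq 24s^2+13<s^7\leq f_{10}$. So $\rho_{10}=\rho$ by \eqref{eq:gamma}. By Lemma \ref{lem:tele},
\begin{align*}
N_0(m)=\frac{c_m-c_9}{\delta_{10}}\prod_{j=0}^8\frac{c_m-c_j}{c_{m-1}-c_j}.
\end{align*}
This is an integer and $c_0=0$, so $c_{m-1}$ divides $\prod_{j=0}^9(c_m-c_j)$. Since $c_m\equiv-g\pmod{c_{m-1}}$, it also divides the positive integer $\prod_{j=0}^9(g+c_j)$. Consequently
\begin{align*}
s^{m-4}\leq c_{m-1}\leq(g+c_9)^{10}.
\end{align*}
The Haemers--Roos inequality \cite{HR} for generalized hexagons gives $t_3\leq s^3$. Moreover $\rho\leq 4s^2$, $\gamma<s^7$, and $t_9\leq t_3(1+\rho)^6$.
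So $g+c_9$ is at most a fixed power of $s$, and $m$ is bounded.
\end{proof}

\begin{theorem} \label{thm:large} There is an absolute constant $D_0$ with the following property. Let $\Gamma$ denote a thick regular near $2D$-gon with $D\geq D_0$ and $c_{\lceil D/2\rceil}>1$.
Then $\Gamma$ is a Hamming graph or a dual polar graph.
\end{theorem}
\begin{proof} The hypothesis $c_{\lceil D/2\rceil}>1$ means that $D\geq 2h+1$. By Propositions \ref{prop:h3}, \ref{prop:h2} we can choose $D_0\geq 4$ so as to exclude $h\geq 2$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Directions for future research}

We close with three questions that our methods leave open.

\begin{problem} \rm Bound the diameter of a thick regular near $2D$-gon with $c_{\lceil D/2\rceil}=1$. In this range Proposition \ref{prop:hir} provides no flats.
The case $h=D-1$ is the Feit--Higman theorem. By Theorem \ref{thm:large}, a solution would finish the classification of the thick regular near polygons of large diameter.
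\end{problem}

\begin{problem} \rm We did not try to make $D_0$ small. Decide whether Theorem \ref{thm:large} holds with $D_0=4$.
\end{problem}

\begin{problem} \rm Extend Theorem \ref{thm:main} to the $D$-bounded distance-regular graphs of \cite{weng97}, allowing for further examples such as the Hermitean forms graphs.
Much of Section 4 carries over, but we know of no substitute for Lemma \ref{lem:krein}.
\end{problem}

\end{document}
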